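\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\qed\par\medskip}
\newcommand{\R}{\mathbb{R}}

\title{\bf Variationally Trivial Lagrangians and an\\
Order-Preserving Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A Lagrange form of order $r$ is variationally trivial exactly when it is,
locally, the horizontal part of a closed form of order $r-1$. We give a short
proof of this known theorem, for any order and any number of independent and
dependent variables. We show that the first variation can be integrated by
parts without raising the order of its coefficients. This takes only calculus
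and one fact about determinants, which is also proved. The hyper-Jacobian
expressions of trivial Lagrangians and of locally variational equations follow.
\end{abstract}

\section{Introduction}

It is easy to show that a Lagrangian with vanishing Euler-Lagrange expressions
is locally a total divergence: one integrates the first variation by parts and
then integrates along the rays of the fibres. For a Lagrangian of order $r$
this brings in derivatives up to order $2r-1$. The sharp result says that the
Lagrangian is the horizontal part of $d\nu$, with $\nu$ a form on the jet bundle
of order $r-1$. This result and its explicit version in terms of
hyper-Jacobians make up the main theorem of Grigore's paper \cite{Gr}
(Theorems 7.4, 7.6 and 7.8 there). A companion theorem (Theorem 8.5 there)
describes the dependence of a locally variational equation on its highest
derivatives.

Several approaches are known. Sharp order results go back to Anderson and
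Duchamp \cite{AD}, and Anderson \cite{An} develops them through minimal weight
forms and the Jacobian subcomplex of the variational bicomplex. Grigore, and
Krupka and Musilov\'a \cite{KM}, use Krupka's finite order variational sequence
\cite{Kr1}; see also \cite{Kr2} and the review \cite{PRWM}. In \cite{Gr} the
structure of the contact ideal gives the exactness of this sequence, exactness
gives a primitive of order $r$, and two further tensor computations lower its
order. For Lagrangians depending only on the derivatives of order $r$, Ball,
Currie and Olver \cite{BCO} use the transform of Gel'fand, Dikii and Shakiban,
which turns derivatives into monomials, together with the primality of
determinantal ideals. Olver has applied that method to null divergences and to
hyper-Jacobians \cite{Ol1}, \cite{Ol2}.

We borrow the link with determinants from these last three papers, but we apply
it to the leading coefficients of the first variation, seen as a linear
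differential operator. It then gives one step of an integration by parts whose
remainder again has coefficients of order $r$. So the step can be repeated, and
the easy argument recalled above produces the sharp primitive directly. The
theorems are not new; our contribution is this way of proving them.

Section 2 fixes the notations. Section 3 contains the lemma on determinants and
the integration by parts. Trivial Lagrangians are treated in Section 4 and
locally variational equations in Section 5. In Section 6 we compare the proof
with the earlier ones.

\section{Jet Coordinates and Total Differential Operators}

Everything in this section is well known. Let $Y\to X$ be a fibre bundle with
$\dim X=n$ and $\dim Y=n+m$, and let $V$ be an adapted chart with coordinates
$(x^i,y^\sigma)$. A multi-index is an $n$-tuple $J=(j_1,\dots,j_n)$ of
non-negative integers. We put $|J|=\sum j_i$ and $\xi^J=\prod\xi_i^{j_i}$ for
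$\xi\in\R^n$, and $Ji$ denotes $J$ with the $i$-th entry raised by one. The part
$V^r$ of $J^rY$ lying over $V$ has coordinates $x^i$ and $y^\sigma_J$,
$|J|\le r$; those with $|J|\ge1$ range over all of $\R$. We write
$\partial^J_\sigma=\partial/\partial y^\sigma_J$ and
$\partial_\sigma=\partial/\partial y^\sigma$. The space of smooth $q$-forms on
$V^r$ is $\Omega^r_q$, regarded as a subspace of $\Omega^{r+1}_q$ by pull-back.
Repeated indices are summed, and $r\ge1$ is fixed throughout.

The formal derivatives
$d_i=\partial/\partial x^i+\sum_J y^\sigma_{Ji}\partial^J_\sigma$ commute with
each other, and we put $d_J=\prod d_i^{j_i}$. One has
\begin{equation}\label{comm}
[\partial^K_\sigma,d_i]=
\begin{cases}
\partial^J_\sigma&\text{if }K=Ji,\\
0&\text{if the $i$-th entry of $K$ is zero.}
\end{cases}
\end{equation}

The horizontalization $h$ is the morphism of exterior algebras which fixes the
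functions and the $dx^i$ and sends $dy^\sigma_J$ to $y^\sigma_{Ji}dx^i$. It maps
$\Omega^{r-1}_q$ into $\Omega^r_q$. We have $h\,d\nu=dx^i\wedge d_i(h\nu)$,
where $d_i$ acts on the coefficients; this is clear for functions and follows
for $\nu=f\,dg_1\wedge\dots\wedge dg_q$ from $[d_i,d_j]=0$. Put
$\theta_0=dx^1\wedge\dots\wedge dx^n$ and
$\theta_i=i_{\partial/\partial x^i}\theta_0$. For an $(n-1)$-form we get
\begin{equation}\label{div}
h\nu=C^i\theta_i\quad\Longrightarrow\quad h\,d\nu=(d_iC^i)\,\theta_0 .
\end{equation}

The letter $v$ will denote an arbitrary smooth function of finitely many jet
coordinates, and $v_J=d_Jv$. A {\it total differential operator of order at most
$k$} is a map
\[
P(v)=\sum_{|J|\le k}A^Jv_J .
\]
Its coefficients $A^J$ are determined by $P$, as one sees by taking for $v$
polynomials in $x$. We define
\[
E(P)=\sum_{|J|\le k}(-1)^{|J|}d_JA^J .
\]
Since $d_i(A^Jv_J)=(d_iA^J)v_J+A^Jv_{Ji}$, the terms of $E(d_i\circ P)$ cancel
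in pairs:
\begin{equation}\label{Ed}
E(d_i\circ P)=0 .
\end{equation}

A Lagrange form of order $r$ is locally $\lambda=L\theta_0$ with
$L\in\Omega^r_0$. Its first variation and its Euler-Lagrange expressions are
\[
P_{L,\sigma}(v)=\sum_{|J|\le r}(\partial^J_\sigma L)\,v_J,\qquad
E_\sigma(L)=E(P_{L,\sigma}).
\]
The $E_\sigma(L)$ are the components of the Euler-Lagrange form
$E_\sigma(L)\,dy^\sigma\wedge\theta_0$, and $\lambda$ is {\it variationally
trivial} when this form is zero. For a function $f$ of any order, (\ref{comm})
gives $P_{d_if,\sigma}=d_i\circ P_{f,\sigma}$, so by (\ref{Ed})
\begin{equation}\label{Ediv}
E_\sigma(d_if)=0 .
\end{equation}

\section{Integration by Parts at Fixed Order}

\subsection{A Lemma on Determinants}

The next statement is classical, being a consequence of the primality of the
ideal of maximal minors. We prove it directly. The induction on a corner entry
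is the one behind geometric vertex decomposition \cite{KMY} and the treatment of
maximal minors in \cite{GMN}, but no result of these papers is needed.

\begin{lemma}\label{minors}
Let $n,s\ge0$ and let $f$ be a polynomial in the components of
$\xi_0,\dots,\xi_s\in\R^n$, with coefficients in a real vector space $W$. Suppose
that $f$ vanishes whenever $\xi_0$ is a linear combination of
$\xi_1,\dots,\xi_s$. Then $f=\sum_M Mg_M$, where $M$ runs over the minors of size
$s+1$ of the matrix with rows $\xi_0,\dots,\xi_s$ and the $g_M$ are polynomials
with coefficients in $W$. In particular, $f=0$ if $s\ge n$.
\end{lemma}

\begin{pf}
If $n=0$ the hypothesis says that $f=0$, and if $s=0$ it says that $f$ has no
constant term; both cases are clear. Let $n,s\ge1$ and assume the lemma in
dimension $n-1$, for all $s$ and $W$. Since $W$ may be a space of polynomials,
the induction hypothesis allows additional variables. By choosing a basis in the
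span of the coefficients, we may suppose that $f$ itself is real. Write
$\xi_\alpha=(\xi'_\alpha,t_\alpha)\in\R^{n-1}\times\R$ and $t=t_s$, and let
\[
f=t^pg+(\text{terms of lower degree in }t),
\]
with $g$ independent of $t$.

(i) Suppose that $p\ge1$. For all real $c_1,\dots,c_{s-1},b$ and $t\ne0$, the
polynomial $f$ vanishes at
\[
\xi_0=\sum_{\alpha=1}^{s-1}c_\alpha\xi_\alpha+\frac bt\,\xi_s .
\]
Divide by $t^p$ and let $t\to\infty$, keeping $\xi_1,\dots,\xi_{s-1},\xi'_s$
fixed. We find that $g$ vanishes at
$\xi_0=\sum_{\alpha=1}^{s-1}c_\alpha\xi_\alpha+(0,b)$. As $b$ is arbitrary, $g$
vanishes whenever $\xi'_0$ is a linear combination of $\xi'_1,\dots,\xi'_{s-1}$.
By induction $g=\sum_N Ng_N$, where $N$ runs over the minors of size $s$ of the
matrix with rows $\xi'_0,\dots,\xi'_{s-1}$ and the $g_N$ do not contain $t$.
Bordering $N$ with the last row and the last column of the full matrix gives a
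minor of size $s+1$,
\[
\tilde N=tN+(\text{terms without }t).
\]
So $f-t^{p-1}\sum_N\tilde Ng_N$ still satisfies the hypothesis and has degree
less than $p$ in $t$. Repeating this, we may suppose that $f$ does not contain
$t$.

(ii) Let $\xi'_0=\sum_{\alpha=1}^sc_\alpha\xi'_\alpha$ with $c_s\ne0$. Whatever
$t_0,\dots,t_{s-1}$ are, we can choose $t$ so that
$\xi_0=\sum_{\alpha=1}^sc_\alpha\xi_\alpha$. This choice does not affect the value
of $f$, which is therefore zero. By continuity the same holds for $c_s=0$. The
induction hypothesis now expresses $f$ through the minors of size $s+1$ of the
matrix with rows $\xi'_0,\dots,\xi'_s$.
\end{pf}

Put $\hat\xi_\alpha=\xi_{\alpha,i}\,dx^i$. The minors $M$ are the components of
$\hat\xi_0\wedge\dots\wedge\hat\xi_s$, so for $s<n$ the conclusion reads
\begin{equation}\label{wedge}
f\,\theta_0=\hat\xi_0\wedge\dots\wedge\hat\xi_s\wedge\eta ,
\end{equation}
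where $\eta$ is an $(n-1-s)$-form in the $dx^i$ whose coefficients are the
$\pm g_M$. If $f$ is homogeneous of degree $k_\alpha\ge1$ in each $\xi_\alpha$, we
may replace $\eta$ by its component of degree $k_\alpha-1$ in each $\xi_\alpha$.

\subsection{Operators with $E(P)=0$}

We deal first with the leading part of such an operator.

\begin{lemma}\label{leading}
Let $k\ge1$ and $P(v)=\sum_{|J|\le k}A^Jv_J$, with $A^J\in\Omega^r_0$ and
$E(P)=0$. Then there are forms $\beta^I\in\Omega^{r-1}_{n-1}$, $|I|=k-1$, such
that for all $v$
\begin{equation}\label{lead}
\sum_{|J|=k}A^Jv_J\,\theta_0=\sum_{|I|=k-1}h(dv_I\wedge\beta^I).
\end{equation}
\end{lemma}

\begin{pf}
For $s\ge0$ and indices $\sigma_1,\dots,\sigma_s$ consider the polynomial
\[
f_{\sigma_1\dots\sigma_s}(\xi_0,\dots,\xi_s)=
\sum_{|J|=k}\ \sum_{|K_1|=\dots=|K_s|=r}
\xi_0^J\,\xi_1^{K_1}\cdots\xi_s^{K_s}\;
\partial^{K_1}_{\sigma_1}\cdots\partial^{K_s}_{\sigma_s}A^J ,
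\]
with coefficients in $\Omega^r_0$.

(i) We check that it satisfies the hypothesis of Lemma \ref{minors}. For $s=0$
this holds because $k\ge1$. For $s\ge1$ put
$Z_\alpha=\sum_K\xi_\alpha^K\partial^K_{\sigma_\alpha}$, $\alpha=1,\dots,s$. The sum
is over all multi-indices, and is finite on any given function. By (\ref{comm}),
$Z_\alpha d_i=(d_i+\xi_{\alpha,i})Z_\alpha$. Applying $Z_1\cdots Z_s$ to $E(P)=0$
we get
\[
\sum_{|J|\le k}(-1)^{|J|}
\Big[\prod_{i=1}^n(d_i+\xi_{1,i}+\dots+\xi_{s,i})^{j_i}\Big]
Z_1\cdots Z_sA^J=0 .
\]
This is a polynomial identity in $\xi_1,\dots,\xi_s$, and $Z_1\cdots Z_sA^J$ has
degree at most $r$ in each $\xi_\alpha$ because $A^J\in\Omega^r_0$. The terms of
total degree $k+rs$ therefore give
\[
f_{\sigma_1\dots\sigma_s}(\xi_1+\dots+\xi_s,\xi_1,\dots,\xi_s)=0 .
\]
Replace each $\xi_\alpha$ by $c_\alpha\xi_\alpha$ and cancel the factor
$(c_1\cdots c_s)^r$. It follows that $f_{\sigma_1\dots\sigma_s}$ vanishes at
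$\xi_0=\sum c_\alpha\xi_\alpha$ for non-zero $c_\alpha$, hence for all $c_\alpha$.

(ii) For $s=n$, Lemma \ref{minors} gives $f_{\sigma_1\dots\sigma_n}=0$. So the
$A^J$ with $|J|=k$ are polynomials of degree less than $n$ in the variables
$y^\sigma_K$, $|K|=r$. For $s<n$ let $f^0_{\sigma_1\dots\sigma_s}$ be obtained from
$f_{\sigma_1\dots\sigma_s}$ by setting these variables to zero. Formula
(\ref{wedge}), with $W=\Omega^{r-1}_0$, gives
\[
f^0_{\sigma_1\dots\sigma_s}\theta_0=
\sum_{|I|=k-1}\ \sum_{|I_1|=\dots=|I_s|=r-1}
(\xi_0^I\hat\xi_0)\wedge(\xi_1^{I_1}\hat\xi_1)\wedge\dots\wedge
(\xi_s^{I_s}\hat\xi_s)\wedge\eta^{I,I_1\dots I_s}_{\sigma_1\dots\sigma_s}
\]
with forms
$\eta^{I,I_1\dots I_s}_{\sigma_1\dots\sigma_s}\in\Omega^{r-1}_{n-1-s}$ independent
of the $\xi_\alpha$.

Both sides are combinations of the linearly independent monomials
$\xi_0^J\xi_1^{K_1}\cdots\xi_s^{K_s}$. The equality thus persists when each such
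monomial is replaced by $v_J\,y^{\sigma_1}_{K_1}\cdots y^{\sigma_s}_{K_s}$. On the
right, this turns the factor $\xi_0^I\hat\xi_0$ into $v_{Ii}dx^i=h\,dv_I$ and the
factor $\xi_\alpha^{I_\alpha}\hat\xi_\alpha$ into $h\,dy^{\sigma_\alpha}_{I_\alpha}$.
Now divide by $s!$ and sum over $\sigma_1,\dots,\sigma_s$ and over $s<n$. By
Taylor's formula the left side becomes the left side of (\ref{lead}). The right
side becomes that of (\ref{lead}), with
\[
\beta^I=\sum_{s=0}^{n-1}\frac1{s!}\sum_{|I_1|=\dots=|I_s|=r-1}
dy^{\sigma_1}_{I_1}\wedge\dots\wedge dy^{\sigma_s}_{I_s}\wedge
\eta^{I,I_1\dots I_s}_{\sigma_1\dots\sigma_s},
\]
and these forms belong to $\Omega^{r-1}_{n-1}$.
\end{pf}

Since $\beta^I$ is a form on $V^{r-1}$, the form $h\,d\beta^I$ has order only $r$.
This is what allows us to iterate.

\begin{prop}\label{parts}
Let $P$ be a total differential operator of order at most $k$, with coefficients
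in $\Omega^r_0$ and $E(P)=0$. Then there are forms $\beta^I\in\Omega^{r-1}_{n-1}$,
$|I|<k$, such that for all $v$
\begin{equation}\label{ibp}
P(v)\,\theta_0=h\,d\Big(\sum_{|I|<k}v_I\beta^I\Big).
\end{equation}
\end{prop}

\begin{pf}
We use induction on $k$. If $k=0$, then $P(v)=E(P)v=0$. If $k\ge1$, take the
forms $\beta^I$ of Lemma \ref{leading} and define an operator $R$ by
\[
R(v)\,\theta_0=h\,d\Big(\sum_{|I|=k-1}v_I\beta^I\Big)
=\sum_{|J|=k}A^Jv_J\,\theta_0+\sum_{|I|=k-1}v_I\,h\,d\beta^I .
\]
By (\ref{div}), the first equality shows that $R=d_i\circ Q^i$ for some total
differential operators $Q^i$, so $E(R)=0$ by (\ref{Ed}). The second shows that
$P-R$ has order at most $k-1$ and coefficients in $\Omega^r_0$. The induction
hypothesis applies to $P-R$.
\end{pf}

\section{The Structure of Trivial Lagrangians}

The main theorem now follows by the usual integration along the rays of the
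fibres, as in the Tonti-Vainberg construction.

\begin{thm}\label{main}
For a Lagrange form $\lambda$ on $J^rY$ the following are equivalent:
\begin{itemize}
\item[(a)] $\lambda$ is variationally trivial;
\item[(b)] every point of $Y$ lies in a chart $V$ such that $\lambda=h\,d\nu$ on
$V^r$, for some $(n-1)$-form $\nu$ on $V^{r-1}$;
\item[(c)] every point of $Y$ lies in a chart $V$ such that $\lambda=h\rho$ on
$V^r$, for some closed $n$-form $\rho$ on $V^{r-1}$.
\end{itemize}
In (b) and (c) one can take any chart whose image is a product of two balls
centred at the origins of $\R^n$ and $\R^m$.
\end{thm}

\begin{pf}
(i) Assume (a), and let $\lambda=L\theta_0$ in such a chart. Proposition
\ref{parts}, applied with $k=r$ to each $P_{L,\sigma}$, gives forms
$\beta^I_\sigma\in\Omega^{r-1}_{n-1}$. Put $v=y^\sigma$ in (\ref{ibp}) and sum over
$\sigma$:
\[
\sum_{|J|\le r}y^\sigma_J(\partial^J_\sigma L)\,\theta_0=
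h\,d\Big(\sum_{|I|\le r-1}y^\sigma_I\beta^I_\sigma\Big).
\]
Let $\chi_t(x^i,y^\sigma_J)=(x^i,ty^\sigma_J)$ for $0\le t\le1$. The pull-back
$\chi_t^*$ commutes with $d$ and with $h$. Applying it to the last equality and
cancelling a factor $t$, we get
\[
\frac d{dt}\chi_t^*\lambda=
h\,d\Big(\sum_{|I|\le r-1}y^\sigma_I\,\chi_t^*\beta^I_\sigma\Big).
\]
Moreover $\chi_0^*\lambda=L(x,0)\theta_0$ is an $n$-form on a ball of $\R^n$, so
it equals $d\nu_0=h\,d\nu_0$ for some form $\nu_0$ on that ball. Integrating from
$0$ to $1$ gives $\lambda=h\,d\nu$ with
\begin{equation}\label{nu}
\nu=\nu_0+\sum_{|I|\le r-1}y^\sigma_I\int_0^1\chi_t^*\beta^I_\sigma\,dt
\ \in\ \Omega^{r-1}_{n-1}.
\end{equation}
This proves (b).

(ii) Clearly (b) implies (c). If (c) holds, shrink $V$ so that $V^{r-1}$ is convex
in the coordinates. Then $\rho=d\nu$ by the Poincar\'e lemma, and (a) follows from
(\ref{div}) and (\ref{Ediv}).
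\end{pf}

\begin{rem}
By (\ref{div}), a trivial Lagrangian of order $r$ is locally $d_iC^i$, with
$C^i\theta_i=h\nu$ of order $r$; these are Corollaries 7.5 and 7.7 of \cite{Gr}.
In Theorem 7.4 of \cite{Gr} the form $\rho$ is also called basic. This cannot
mean horizontal, since $\lambda=h\rho$ would then have order $r-1$, and the form
constructed there is not horizontal in general.
\end{rem}

To write the theorem in coordinates, let the letter $a$ stand for a pair
$(\sigma,I)$ with $|I|=r-1$, and put $y^a=y^\sigma_I$, $y^a_i=y^\sigma_{Ii}$,
$\partial_a=\partial^I_\sigma$. Following the terminology of \cite{Gr}, we call
{\it hyper-Jacobians} the polynomials
\[
{\cal J}^{a_1\dots a_s,i_{s+1}\dots i_n}=
\varepsilon^{i_1\dots i_n}\,y^{a_1}_{i_1}\cdots y^{a_s}_{i_s},
\qquad s=0,\dots,n.
\]
They satisfy
\begin{equation}\label{hJ}
h(dy^{a_1}\wedge\dots\wedge dy^{a_s}\wedge dx^{i_{s+1}}\wedge\dots\wedge dx^{i_n})
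={\cal J}^{a_1\dots a_s,i_{s+1}\dots i_n}\,\theta_0 .
\end{equation}
We call a form on $V^{r-1}$ {\it reduced} if it contains only the differentials
$dy^a$ and $dx^i$. Any form on $V^{r-1}$ has the same image under $h$ as a reduced
one: replace $dy^\sigma_J$ by $y^\sigma_{Ji}dx^i$ for $|J|\le r-2$. Finally, put
\[
d'_i=\frac\partial{\partial x^i}+\sum_{|J|\le r-2}y^\sigma_{Ji}\partial^J_\sigma .
\]

\begin{thm}\label{explicit}
Let $V$ be a chart as in the last sentence of Theorem \ref{main}. A Lagrangian
$L\in\Omega^r_0$ is variationally trivial if and only if
\begin{equation}\label{LJ}
L=\sum_{s=0}^n\frac1{s!\,(n-s)!}\,
{\cal L}_{a_1\dots a_s,i_{s+1}\dots i_n}\,
{\cal J}^{a_1\dots a_s,i_{s+1}\dots i_n},
\end{equation}
where
\begin{equation}\label{LA}
\begin{split}
{\cal L}_{a_1\dots a_s,i_{s+1}\dots i_n}={}&
\sum_{l=1}^s(-1)^{l-1}\partial_{a_l}
A_{a_1\dots\widehat{a_l}\dots a_s,i_{s+1}\dots i_n}\\
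&+\sum_{l=s+1}^n(-1)^{l-1}d'_{i_l}
A_{a_1\dots a_s,i_{s+1}\dots\widehat{i_l}\dots i_n}
\end{split}
\end{equation}
for some functions $A_{a_1\dots a_s,i_{s+1}\dots i_{n-1}}\in\Omega^{r-1}_0$,
$0\le s\le n-1$, antisymmetric in the indices $a$ and in the indices $i$. (Here a
hat marks an omitted index.)
\end{thm}

\begin{pf}
By Theorem \ref{main}, $L$ is trivial if and only if $L\theta_0=h\,d\nu$ with
$\nu\in\Omega^{r-1}_{n-1}$. By (\ref{div}), $h\,d\nu$ depends only on $h\nu$, so we
may take $\nu$ reduced:
\[
\nu=\sum_{s=0}^{n-1}\frac{A_{a_1\dots a_s,i_{s+1}\dots i_{n-1}}}{s!\,(n-1-s)!}\,
dy^{a_1}\wedge\dots\wedge dy^{a_s}\wedge
dx^{i_{s+1}}\wedge\dots\wedge dx^{i_{n-1}} .
\]
For $A\in\Omega^{r-1}_0$ we have $h\,dA=h(\partial_aA\,dy^a+d'_iA\,dx^i)$. Hence
$h\,d\nu$ is computed by the usual alternating formula for the components of an
exterior derivative, with the operators $\partial_a$ and $d'_i$ in place of the
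partial derivatives. That formula is (\ref{LA}), and (\ref{hJ}) then gives
(\ref{LJ}).
\end{pf}

In \cite{Gr} multi-indices are ordered lists and the derivatives
$\partial^I_\sigma$ carry multinomial weights. Absorbing these weights in $A$ and
$\cal L$ identifies the formulas given there with (\ref{LJ}) and (\ref{LA}).

\section{The Highest Derivatives in Variational Equations}

A differential equation of order $r$ is a form with local expression
$T=T_\sigma\,dy^\sigma\wedge\theta_0$, $T_\sigma\in\Omega^r_0$. It is {\it locally
variational} if, over a neighbourhood of each point of $Y$, one has
$T_\sigma=E_\sigma(L)$ for a Lagrangian $L$ of some order. The following theorem
of \cite{An} and \cite{Gr} needs only Lemma \ref{leading}.

\begin{thm}\label{equations}
If $T$ is locally variational of order $r$, then in every adapted chart
\begin{equation}\label{TJ}
T_\sigma=\sum_{s=0}^n{\cal T}_{\sigma,a_1\dots a_s,i_{s+1}\dots i_n}\,
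{\cal J}^{a_1\dots a_s,i_{s+1}\dots i_n},
\end{equation}
with coefficients in $\Omega^{r-1}_0$ which are antisymmetric in the indices $a$
and in the indices $i$.
\end{thm}

\begin{pf}
(i) Locally $T_\sigma=E_\sigma(L)$ differs from $\partial_\sigma L$ by a total
divergence, and $\partial_\sigma$ commutes with $E_\tau$ by (\ref{comm}). So
(\ref{Ediv}) gives
\[
E_\tau(T_\sigma)=E_\tau(\partial_\sigma L)=\partial_\sigma T_\tau .
\]
The equality of the outer terms, which is the lowest Helmholtz-Sonin condition,
does not involve $L$ and so holds over the whole chart. It says that the operator
\[
P(v)=\sum_{|J|\le r}(\partial^J_\tau T_\sigma)\,v_J-(\partial_\sigma T_\tau)\,v ,
\]
whose coefficients lie in $\Omega^r_0$, satisfies $E(P)=0$. Apply Lemma
\ref{leading} with $k=r$, put $v=y^\tau$ and sum over $\tau$:
\[
\sum_{|K|=r}y^\tau_K(\partial^K_\tau T_\sigma)\,\theta_0=
h\Big(\sum_{|I|=r-1}dy^\tau_I\wedge\beta^I_{\sigma\tau}\Big),
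\qquad\beta^I_{\sigma\tau}\in\Omega^{r-1}_{n-1}.
\]

(ii) Fix $\sigma$ and take the $\beta^I_{\sigma\tau}$ reduced. By (\ref{hJ}) the
right side is $(H_1+\dots+H_n)\theta_0$, where $H_s$ is a combination of
hyper-Jacobians of degree $s$ with coefficients in $\Omega^{r-1}_0$. Let $\kappa_t$
multiply the coordinates of order $r$ by $t$ and fix the others. Then
$t\frac d{dt}(T_\sigma\circ\kappa_t)=\sum_{s=1}^nt^sH_s$, and therefore
\[
T_\sigma=T_\sigma\circ\kappa_0+\sum_{s=1}^n\frac1s\,H_s .
\]
This is (\ref{TJ}), with $T_\sigma\circ\kappa_0\in\Omega^{r-1}_0$ as the term $s=0$.
The coefficients can be antisymmetrized because the hyper-Jacobians are
antisymmetric.
\end{pf}

\section{Conclusions}

The main theorem has been obtained from Lemma \ref{minors}, one commutator, an
induction on the order of a linear operator and a radial integration. The route
through the variational sequence starts from a primitive of too high an order.
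To correct it one has to know all the forms annihilated by $h$, which amounts to
knowing the linear relations among the hyper-Jacobians. This is where the
structure of the contact ideal enters, with its Fock space or trace decomposition
computations. The primitive (\ref{nu}) has the right order from the start, so
these relations play no role. For the same reason we need no exactness statement
for a variational sequence or a Jacobian subcomplex, and no theory of weights.
Compared with \cite{BCO}, the proof allows any smooth dependence on $x$ and on the
lower derivatives, and it replaces the primality theorem by the elementary
induction of Section 3.1.

Like the theorems of \cite{Gr} which they recover, our results are local, and
(\ref{TJ}) is only a necessary condition for local variationality. Krupka's
theorems on contact forms and on the exactness of the variational sequence, which
\cite{Gr} reproves on the way, are neither used nor reproved here.

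\begin{thebibliography}{99}

\bibitem{An} I. M. Anderson, {\it The Variational Bicomplex}, manuscript, Utah
State University, 1989.

\bibitem{AD} I. M. Anderson, T. Duchamp, On the existence of global variational
principles, {\it Amer. J. Math.} {\bf 102} (1980) 781--868.

\bibitem{BCO} J. M. Ball, J. C. Currie, P. J. Olver, Null Lagrangians, weak
continuity, and variational problems of arbitrary order, {\it J. Funct. Anal.}
{\bf 41} (1981) 135--174.

\bibitem{GMN} E. Gorla, J. C. Migliore, U. Nagel, Gr\"obner bases via linkage,
{\it J. Algebra} {\bf 384} (2013) 110--134; arXiv:1008.5314.

\bibitem{Gr} D. R. Grigore, The variational sequence on finite jet bundle
extensions and the Lagrangian formalism, arXiv:dg-ga/9702016 (1997).

\bibitem{KMY} A. Knutson, E. Miller, A. Yong, Gr\"obner geometry of vertex
decompositions and of flagged tableaux, {\it J. Reine Angew. Math.} {\bf 630}
(2009) 1--31; arXiv:math/0502144.

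\bibitem{Kr1} D. Krupka, Variational sequences on finite order jet spaces, in
{\it Differential Geometry and its Applications (Brno, 1989)}, World Scientific,
1990, 236--254.

\bibitem{Kr2} D. Krupka, The total divergence equation, {\it Lobachevskii J.
Math.} {\bf 23} (2006) 71--93.

\bibitem{KM} D. Krupka, J. Musilov\'a, Trivial Lagrangians in field theory,
{\it Differential Geom. Appl.} {\bf 9} (1998) 293--305.

\bibitem{Ol1} P. J. Olver, Conservation laws and null divergences, {\it Math.
Proc. Cambridge Philos. Soc.} {\bf 94} (1983) 529--540.

\bibitem{Ol2} P. J. Olver, Hyperjacobians, determinantal ideals and weak
solutions to variational problems, {\it Proc. Roy. Soc. Edinburgh} {\bf 95A}
(1983) 317--340.

\bibitem{PRWM} M. Palese, O. Rossi, E. Winterroth, J. Musilov\'a, Variational
sequences, representation sequences and applications in physics, {\it SIGMA}
{\bf 12} (2016) 045; arXiv:1508.01752.

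\end{thebibliography}
\end{document}
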